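\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ass}[2]{\begin{quote}{\bf(#1)} #2\end{quote}}
\newcommand{\ben}{\begin{enumerate}[{\rm(1)}]}
\newcommand{\een}{\end{enumerate}}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cS{\mathcal S}
\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fc{\mathfrak c}
\def\sS{\mathsf S}\def\sR{\mathsf R}
\def\e{\mathrm e}\def\ii{\mathrm i}\def\dd{\mathrm d}
\def\inn{\mathrm{in}}\def\out{\mathrm{out}}
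\def\Ep{\mathrm{Ep}}\def\EpR{\mathrm{Ep}_{\mathrm{mi}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Ruelle's Entropy Production and Linear Growth of Entanglement\\
in Interacting Quantum Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We consider a finite sample of interacting fermions connected to free
tight-binding leads, at arbitrary interaction, coupling and temperatures. We
show that Ruelle's information-theoretic entropy production exists in every
non-equilibrium steady state, and that it is strictly smaller than the
thermodynamic one whenever the latter is positive. For the biased Anderson
impurity model at zero temperature we prove that the entanglement between the
leads grows linearly in time at every non-zero interaction strength. The proofs
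combine a conservation law for the entropy of blocks of wave packets with the
analyticity of retarded functions.}

\tableofcontents

\section{Introduction}

This paper concerns the rate at which a current-carrying quantum junction builds
up correlations between its reservoirs. Two problems are attached to this rate,
one at positive and one at zero temperature. We treat both for interacting
fermions, without a small parameter.

The first problem is due to Ruelle~\cite{Rue02}. He proposed to define the
entropy production of a small system coupled to several reservoirs as the growth
rate of the mutual information between these subsystems, and he left three
questions open. Does this rate make sense for infinite reservoirs? Is it
independent of where the boundary of the small system is drawn? Does it agree,
as he argued heuristically, with the thermodynamic expression in terms of heat
fluxes studied in~\cite{JP01,Rue01}? The recent survey~\cite[Section~28]{DJP26}
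describes this program as only partially understood. We answer the three
questions, in time-averaged form, for an arbitrary interacting sample between
free Fermi leads. The first two answers are positive. The third is negative as
soon as the thermodynamic entropy production does not vanish.

At zero temperature the mutual information is, up to a bounded term, twice the
entanglement entropy of a lead. The second problem is to show that a voltage
bias makes it grow linearly. For non-interacting fermions the state is
quasi-free, and the rate is an explicit function of the transmission
probabilities~\cite{Bee06,KL09,EP12}; see also~\cite{FG23}. Entropy currents and
related decompositions of the entropy production have been discussed at the
level of one-body distributions in~\cite{MA08,BLO18,PE19}. In the presence of
interactions these distributions no longer determine the entropy, and the link
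with counting statistics found in~\cite{KL09} is not available~\cite{HGF09}.
Linear growth is seen in simulations, where it limits the accessible times.
Bidzhiev and Misguich~\cite{BM17} measured the rate in the interacting resonant
level model and noted that no exact result was known for it, even at the solvable
point. We know of no earlier proof of linear growth for a non-quasi-free
Hamiltonian junction, even at weak interaction. We give one for the Anderson
model~\cite{And61} and its multi-orbital versions at all interaction strengths,
and for several other classes of samples.

We borrow the wave packet basis of~\cite{ML92}, the idea of dimension-free
bounds on entangling rates~\cite{CLV04,Bra07}, an inequality of Leone and
Bittel~\cite{LB26}, and the retarded products of~\cite{GLZ57}. The argument for
the Anderson model is in the spirit of the Jost--Schroer theorem~\cite{SW64}.

Section~\ref{sec:model} describes the model and states the results.
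Section~\ref{sec:scat} develops the scattering theory we need, which does not
include asymptotic completeness. Section~\ref{sec:ent} contains two entropic
estimates. The theorems are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}.

\section{The interacting junction}\label{sec:model}

\subsection{Description of the model}

The sample $\sS$ has a finite dimensional one-particle space $\fh_\sS$. The
$j$-th lead, $1\le j\le M$, is a half-line with $m_j$ channels, and its
one-particle Hamiltonian $h$ is the adjacency matrix. We work in the spectral
representation of $h$. The one-particle space of the lead is then
$\fh_j=L^2([-2,2],\dd E)\otimes\CC^{m_j}$, the operator $h$ is multiplication by
$E$, and the first site of the half-line is the function
\[
g=(w/2\pi)^{1/2},\qquad w(E)=\sqrt{4-E^2}.
\]
Integrals in $E$ are over $[-2,2]$. We set $\fh_\sR=\bigoplus_j\fh_j$ and
$\CC^m=\bigoplus_j\CC^{m_j}$. The algebra of observables $\cO$ is the CAR algebra
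over $\fh_\sS\oplus\fh_\sR$, with $a(f)$ antilinear in $f$. The subalgebra
generated by a subspace $\fk$ is $\cO_\fk$, and we abbreviate
$\cO_\sS=\cO_{\fh_\sS}$, $\cO_\sR=\cO_{\fh_\sR}$.

Tunneling is described by a linear map $v=(v_1,\ldots,v_M):\CC^m\to\fh_\sS$. For
$\alpha\in\CC^m$ let $a_\alpha(f)=a(f\otimes\alpha)$ and $d_\alpha=a(v\alpha)$.
We put
\[
V=H_\sS+\sum_\alpha\big(a_\alpha^\ast(g)d_\alpha+d_\alpha^\ast a_\alpha(g)\big),
\]
where the sum runs over the canonical basis of $\CC^m$, and $H_\sS$ is an
\emph{arbitrary} gauge-invariant self-adjoint element of $\cO_\sS$. Let
$\tau_0^t=\e^{t\delta_0}$ be the Bogoliubov group generated by $0\oplus h$. The
dynamics $\tau^t$ of the junction is generated by
$\delta=\delta_0+\ii[V,\,\cdot\,]$.

The initial state is $\omega=\omega_\sS\otimes\omega_1\otimes\cdots\otimes\omega_M$,
and $\omega_t=\omega\circ\tau^t$. Here $\omega_\sS$ is any gauge-invariant state,
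and $\omega_j$ is the gauge-invariant quasi-free state with density
\[
F_j(E)=\big(1+\e^{\beta_j(E-\mu_j)}\big)^{-1},\qquad
\beta_j\in\,]0,\infty],\quad\mu_j\in\RR.
\]
Following~\cite{Rue02}, a \emph{non-equilibrium steady state} (NESS) is a
weak$^\ast$ limit
\begin{equation}\label{eq:ness}
\omega_+=\lim_{k\to\infty}\frac1{t_k}\int_0^{t_k}\omega_s\,\dd s,
\qquad t_k\uparrow\infty .
\end{equation}
Every divergent sequence of positive times has a subsequence along which this
limit exists.

\subsection{Entropy production and mutual information}

For a bounded real function $\zeta$, the flux of $\dd\Gamma(\zeta(h))$ into the
$j$-th lead is
\[
\Phi_j(\zeta)=\ii\sum_\alpha\big(d_\alpha^\ast a_\alpha(\zeta g)
-a_\alpha^\ast(\zeta g)d_\alpha\big),
\]
the sum being over the canonical basis of $\CC^{m_j}$. When all $\beta_j$ are
finite, the \emph{thermodynamic entropy production} is
\[
\Ep(\omega_+)=\sum_j\beta_j\,\omega_+\big(\Phi_j(E-\mu_j)\big).
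\]

All states in this paper are even. For a finite dimensional subspace $\fk$, let
$S_\rho(\fk)$ be the von Neumann entropy of the restriction of $\rho$ to
$\cO_\fk$. The \emph{mutual information} of orthogonal subspaces is
\[
I_\rho(\fk_1:\cdots:\fk_r)=\sum_iS_\rho(\fk_i)-S_\rho(\fk_1\oplus\cdots\oplus\fk_r).
\]
This is the relative entropy of $\rho$ with respect to the product of its
marginals, so it is non-negative and increasing in each $\fk_i$. For infinite
dimensional subspaces it is defined as the supremum over finite dimensional
ones. By continuity, the supremum may be computed along any increasing sequences
with dense unions. We refer to~\cite{OP93,AM03} for these facts. We also have
\begin{equation}\label{eq:AL}
|S_\rho(\fk\oplus\fl)-S_\rho(\fk)|\le S_\rho(\fl)\le\dim\fl\,\log2 .
\end{equation}
Indeed, let $\Pi\in\cO_\fk$ be the parity operator. The commutant of $\cO_\fk$ in
$\cO_{\fk\oplus\fl}$ is generated by the $\Pi a(f)$, $f\in\fl$, and an even state
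has the same entropy on this algebra as on $\cO_\fl$. Hence \eqref{eq:AL} follows
from subadditivity and the Araki--Lieb inequality.

The quantity introduced by Ruelle is, for infinite leads,
\[
I(t)=I_{\omega_t}(\fh_\sS:\fh_1:\cdots:\fh_M).
\]
Suppose that $M=2$, that $\beta_1=\beta_2=\infty$ and that $\omega_\sS$ is pure.
Then $\omega_t$ is a vector state on the product of the Fock spaces built over
the Fermi seas and the sample. The \emph{entanglement entropy} $\cE(t)$ is the
entropy of the reduced density matrix of the first lead. It equals
$\frac12I_{\omega_t}(\fh_1:\fh_1^\perp)$, and so by~\eqref{eq:AL}
\begin{equation}\label{eq:EI}
0\le I(t)-2\cE(t)\le2\dim\fh_\sS\,\log2 .
\end{equation}

\subsection{The outgoing state}

We shall see in Section~\ref{ssec:fields} that the norm limits
\[
\gamma_\pm(X)=\lim_{t\to\pm\infty}\tau^t\circ\tau_0^{-t}(X),\qquad X\in\cO_\sR,
\]
exist. If $\phi$ is a gauge-invariant and $\tau$-invariant state, its
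\emph{outgoing state} $\nu=\phi\circ\gamma_+$ is $\tau_0$-invariant. In general
$\nu$ is not quasi-free. Its one-body density $n$, defined by
$\nu(a^\ast(f)a(f'))=\langle f',nf\rangle$, commutes with $h$. It is therefore a
matrix function $0\le n(E)\le1$, with blocks $n_{jl}(E):\CC^{m_l}\to\CC^{m_j}$.

Let $\theta=\pi/2$ and
\[
e_x(E)=\tfrac12\e^{\ii x\theta E},\qquad x\in\RR.
\]
For each $r\in\RR$ the wave packets $(e_x)_{x\in r+\ZZ}$ form an orthonormal basis
of $L^2([-2,2])$, and $\e^{\ii y\theta h}e_x=e_{x+y}$. For a finite set
$B\subset r+\ZZ$, let $P_B$ be the projection on the span of $(e_x)_{x\in B}$, and
let
\[
\fk_j(B)=\Ran P_B\otimes\CC^{m_j},\qquad\fk(B)=\bigoplus_j\fk_j(B).
\]
A \emph{block} of length $\ell$ is a set $B_{x,\ell}=\{x,x+1,\ldots,x+\ell-1\}$.
If $\rho$ is $\tau_0$-invariant, subadditivity gives the existence of the mean
entropy per unit time
\[
s_j(\rho)=\lim_{\ell\to\infty}\frac1{\ell\theta}S_\rho\big(\fk_j(B_{0,\ell})\big).
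\]
Let $\eta(x)=-x\log x-(1-x)\log(1-x)$. We use Szeg\H o's theorem in the following
form~\cite{Til98}. If $0\le Q(E)\le1$ is a measurable matrix function and
$P=P_{B_{0,\ell}}$, then
\begin{equation}\label{eq:szego}
\lim_{\ell\to\infty}\frac1{\ell\theta}\tr\eta(PQP)=\frac1{2\pi}\int\tr\eta(Q(E))\,\dd E .
\end{equation}
In particular, $s_j(\omega)=\frac{m_j}{2\pi}\int\eta(F_j)\,\dd E$.

\subsection{Main results}

The first result holds for all values of the parameters. We write
$\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:rate}
Let $\omega_+$ be the NESS~\eqref{eq:ness}, let $\nu$ be its outgoing state, and
let $n$ be the one-body density of $\nu$.
\ben
\item The limit $\EpR(\omega_+)=\lim_kI(t_k)/t_k$ exists, and
\[
\EpR(\omega_+)=\sum_j\big(s_j(\nu)-s_j(\omega)\big).
\]
It does not change if finitely many sites of the leads are counted as part of the
sample in the definition of $I(t)$.
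\item For any two distinct leads $l,l'$,
\[
\frac1\pi\int\|n_{ll'}(E)\|_2^2\,\dd E\le\EpR(\omega_+)\le
\frac1{2\pi}\sum_j\int\big(\tr\eta(n_{jj})-m_j\eta(F_j)\big)\dd E .
\]
\item If all $\beta_j$ are finite, then
\[
\EpR(\omega_+)\le\Ep(\omega_+)
-\frac{\pi\,\Ep(\omega_+)^2}{\sum_jm_j\beta_j^2(\mu_j^2+4/3)} .
\]
Thus $\EpR(\omega_+)=\Ep(\omega_+)$ if and only if\/ $\Ep(\omega_+)=0$.
\een
\end{theorem}

Part~(2) shows that $I(t)=O(t)$. For the converse bound we take $M=2$, and we
assume that the junction is out of equilibrium.

\ass{J0}{There is an open interval in $]-2,2[$ on which $F_1(E)\ne F_2(E)$.}

Let $\Gamma_j=v_jv_j^\ast$, and let $\fc=\Ran v_1\cap\Ran v_2$ be the space of
orbitals attached to both leads. Complete an orthonormal basis of $\fc$ to one of
$\fh_\sS$, and write $H_\sS$ as a normal ordered polynomial in this basis. Let $2p$
be its degree. We consider three situations: an interaction located on the
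contact, an asymmetric contact, and a non-interacting sample.

\ass{J1}{$\beta_1=\beta_2=\infty$ and $-2<\mu_2<\mu_1<2$. Moreover $p\ge2$, and
$H_\sS$ contains a monomial of degree $2p$ all of whose modes lie in $\fc$.}

\ass{J2}{$\Ran v_1=\Ran v_2$, and $\Gamma_1-\Gamma_2$ is non-zero and
semi-definite.}

\ass{J3}{$H_\sS=\dd\Gamma(h_\sS)$, and the transmission matrix $T(E)$ of
Section~\ref{ssec:free} is not a projection on some set of positive measure where
$F_1\ne F_2$.}

\begin{theorem}\label{thm:growth}
Let $M=2$ and assume {\bf(J0)}.
\ben
\item If one of\/ {\bf(J1)}, {\bf(J2)}, {\bf(J3)} holds, then
\begin{equation}\label{eq:lin}
\liminf_{t\to\infty}\frac{I(t)}t>0
\end{equation}
for every $\omega_\sS$. This remains true in a neighborhood of the given
parameters $(H_\sS,v,\beta_j,\mu_j)$, with $\beta_j\in\,]0,\infty]$.
\item Let $v=\lambda u$, where $u_1\ne0$ and $u_2\ne0$. For Lebesgue almost every
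$H_\sS$ there is $\Lambda>0$ such that \eqref{eq:lin} holds for
$0<|\lambda|<\Lambda$.
\een
\end{theorem}

When every orbital is attached to both leads, there is a complete dichotomy at
zero temperature. The only exception to linear growth is the perfect wire.

\begin{theorem}\label{thm:dich}
Let $M=2$, $\beta_1=\beta_2=\infty$ and $-2<\mu_2<\mu_1<2$. Suppose that
$\omega_\sS$ is pure and that $v_1,v_2$ are onto. If $H_\sS$ is a multiple of the
identity and $\Gamma_1=\Gamma_2=1$, then $\cE(t)=o(t)$. In all other cases there
are $c,C>0$ such that $ct\le\cE(t)\le Ct$ for all large $t$.
\end{theorem}

\begin{remark}\leavevmode
\ben
\item Like $\Ep$, the rate $\EpR$ is attached to a NESS. If the NESS is unique,
then $I(t)/t$ converges. Uniqueness is known for weak interactions under spectral
conditions~\cite{CMP14}. We neither assume nor prove it.
\item For two single-channel leads attached to the ends of a finite chain, the
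Jordan--Wigner transformation preserves the entropies of intervals.
Theorem~\ref{thm:rate} therefore covers spin systems of the type considered
in~\cite{Rue02}, namely XX half-chains joined by any finite chain that conserves
the magnetization. It says nothing about reservoirs that interact in the bulk.
\item Theorem~\ref{thm:growth} does not decide \eqref{eq:lin} for every junction.
For instance, it covers the interacting resonant level model only at weak
interaction, as a perturbation of {\bf(J3)}.
\een
\end{remark}

\medskip\noindent{\bf Example: The Anderson impurity model}

\smallskip\noindent
Take $\fh_\sS=\CC^2$, $m_1=m_2=2$, $v_j=\lambda_j1$ with $\lambda_j>0$, and
\[
H_\sS=\epsilon_\uparrow N_\uparrow+\epsilon_\downarrow N_\downarrow
+UN_\uparrow N_\downarrow ,
\]
where $N_\uparrow,N_\downarrow$ are the occupation numbers of the impurity. At
zero temperature, for distinct Fermi levels in the band, $\cE(t)$ grows linearly
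for every $U\ne0$ and all $\epsilon_\uparrow,\epsilon_\downarrow,\lambda_1,\lambda_2$.
At positive temperatures with $(\beta_1,\mu_1)\ne(\beta_2,\mu_2)$, every NESS
satisfies
\[
0<\EpR(\omega_+)<\Ep(\omega_+)
\]
for all $U$, provided $\lambda_1\ne\lambda_2$. For $\lambda_1=\lambda_2$ and
$U\ne0$ these inequalities hold at low enough temperatures, again for distinct
chemical potentials in the band. Since {\bf(J2)} does not restrict $H_\sS$, it
also covers any finite structure attached to an asymmetric contact site, such as
a Kondo spin.

\section{Scattering states}\label{sec:scat}

\subsection{Asymptotic fields}\label{ssec:fields}

Let $\cD=C_c^\infty(]-2,2[)$ and $d_\alpha(s)=\tau^s(d_\alpha)$. For $f\in\cD$,
the function
\[
\check f(s)=\int g(E)f(E)\e^{-\ii sE}\dd E
\]
is in the Schwartz class. From $[V,a_\alpha^\ast(f)]=\langle g,f\rangle d_\alpha^\ast$
we get
\[
\partial_s\,\tau^s\big(a_\alpha^\ast(\e^{-\ii sh}f)\big)=\ii\check f(s)d_\alpha(s)^\ast .
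\]
The right-hand side is integrable, so $\gamma_\pm$ exist on a dense subalgebra,
and hence on $\cO_\sR$. They are $\ast$-morphisms, and
$\tau^t\circ\gamma_\pm=\gamma_\pm\circ\tau_0^t$. We set
$a_\alpha^\inn(f)=\gamma_-(a_\alpha(f))$ and $a_\alpha^\out(f)=\gamma_+(a_\alpha(f))$.
For $f\in\cD$ and $u\in\RR$, integration gives
\begin{align}
a_\alpha^\inn(f)^\ast&=\tau^u\big(a_\alpha^\ast(\e^{-\ii uh}f)\big)
-\ii\int_{-\infty}^u\check f(s)d_\alpha(s)^\ast\dd s,\label{eq:in}\\
a_\alpha^\out(f)&=a_\alpha^\inn(f)-\ii D_\alpha(f),\qquad
D_\alpha(f)=\int_\RR\overline{\check f(s)}\,d_\alpha(s)\,\dd s.\label{eq:out}
\end{align}

\begin{definition}
A \emph{scattering state} is a gauge-invariant and $\tau$-invariant state $\phi$
such that
\begin{equation}\label{eq:S}
\phi\big(a_\alpha^\inn(f)^\ast X\big)=\phi\big(\{a_\alpha^\inn(F_jf)^\ast,X\}\big)
\end{equation}
for all $j$, $\alpha\in\CC^{m_j}$, $f\in L^2([-2,2])$ and $X\in\cO$.
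\end{definition}

Taking for $X$ an incoming annihilation operator, we see that $\phi\circ\gamma_-$
has the one-body density $F=\bigoplus_jF_j$.

\begin{lemma}\label{lem:ness}
Every NESS is a scattering state, and $\omega_+\circ\gamma_-=\omega|_{\cO_\sR}$.
\end{lemma}

\begin{proof}
By the definition of $\gamma_-$, we have $\|\tau^t(\gamma_-(Y))-\tau_0^t(Y)\|\to0$
as $t\to+\infty$, for $Y\in\cO_\sR$. This gives the second claim. Wick's theorem
gives $\omega(a_\alpha^\ast(f)X)=\omega(\{a_\alpha^\ast(F_jf),X\})$. Apply this to
$\e^{\ii th}f$ and $\tau^t(X)$. It follows that $\omega_t$ satisfies \eqref{eq:S}
up to an error that vanishes as $t\to\infty$.
\end{proof}

\subsection{Green functions and currents}

Fix a scattering state $\phi$. Its Green functions are the tempered distributions
defined, for $x,y\in\fh_\sS$, by
\begin{align*}
\langle x,G(E)y\rangle&=-\ii\int_0^\infty\e^{\ii tE}\phi\big(\{\tau^t(a(x)),a^\ast(y)\}\big)\dd t,\\
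\langle x,L(E)y\rangle&=\int_\RR\e^{\ii tE}\phi\big(a^\ast(y)\tau^t(a(x))\big)\dd t.
\end{align*}
Both $L$ and $A=\ii(G-G^\ast)$ are Fourier transforms of functions of positive
type, and so are non-negative. Part~(2) of the next result is a form of the
Meir--Wingreen formula~\cite{MW92}.

\begin{proposition}\label{prop:green}
On $]-2,2[$ the distributions $w\,v^\ast Gv$ and $w\,v^\ast Lv$ are bounded
functions. Moreover:
\ben
\item $n_{jl}=\delta_{jl}F_j+w\,v_j^\ast\big(L-\ii F_lG+\ii F_jG^\ast\big)v_l$.
\item $\phi(\Phi_j(\zeta))=\frac1{2\pi}\int\zeta\tr(n_{jj}-F_j)\,\dd E$ for every
bounded real $\zeta$.
\item $\sum_j\int\zeta\tr(n_{jj}-F_j)\,\dd E=0$ if $\zeta$ is affine.
\een
\end{proposition}

\begin{proof}
Write $G_{\alpha'\alpha}=\langle v\alpha',Gv\alpha\rangle$, and similarly for $L$.
Let $f,f'\in\cD$. The first term on the right of \eqref{eq:in} anticommutes with
$d_{\alpha'}(u)$. Hence
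\begin{equation}\label{eq:ret}
\phi\big(\{a_\alpha^\inn(f)^\ast,d_{\alpha'}(u)\}\big)
=\int gf\,\e^{-\ii uE}G_{\alpha'\alpha}\,\dd E .
\end{equation}
Since $2\pi g^2=w$, this identity and the invariance of $\phi$ give
\begin{equation}\label{eq:forms}
\begin{split}
\phi\big(\{a_\alpha^\inn(f)^\ast,D_{\alpha'}(f')\}\big)&=\int\bar f'f\,wG_{\alpha'\alpha}\,\dd E,\\
\phi\big(D_\alpha(f)^\ast D_{\alpha'}(f')\big)&=\int\bar f'f\,wL_{\alpha'\alpha}\,\dd E.
\end{split}
\end{equation}
By \eqref{eq:out}, $\|D_\alpha(f)\|\le2\|\alpha\|\|f\|$. Both forms thus define
bounded operators on $L^2$ that commute with multiplication by smooth functions.
They are multiplications by bounded functions. Consequently \eqref{eq:ret} and
\eqref{eq:forms} extend to all $f\in L^2$ with compact support in $]-2,2[$.

(1) Expand $\phi(a_\alpha^\out(f)^\ast a_{\alpha'}^\out(f'))$ by \eqref{eq:out}.
The two mixed terms are computed from \eqref{eq:S} and the first line of
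\eqref{eq:forms}, and the last term from the second line.

(2) By $L^2$-continuity of both sides we may take $\zeta\in\cD$. Let $f=\zeta g$,
and let $\alpha\in\CC^{m_j}$ be a basis vector. Use \eqref{eq:in} with $u=0$, then
\eqref{eq:S} and \eqref{eq:ret}. Since $\check f(-s)=\overline{\check f(s)}$, we get
\begin{align*}
2\Im\phi\big(a_\alpha^\ast(f)d_\alpha\big)
&=2\Im\int gF_jfG_{\alpha\alpha}\,\dd E
+\int_\RR\check f(s)\phi\big(d_\alpha(s)^\ast d_\alpha\big)\dd s\\
&=\frac1{2\pi}\int\zeta w\big(2F_j\Im G_{\alpha\alpha}+L_{\alpha\alpha}\big)\dd E .
\end{align*}
Sum over $\alpha$ and compare with (1).

(3) Let $N_\sS$ be the number operator of the sample. Then
$\sum_j\Phi_j(1)=-\delta(N_\sS)$ and $\sum_j\Phi_j(E)=-\delta(V)$. Both have zero
expectation in an invariant state.
\end{proof}

\section{Entropic estimates}\label{sec:ent}

\subsection{Conservation of block entropy}

Let $g_s=\e^{\ii sh}g$, and let $V_s=\tau_0^s(V)$, which is obtained from $V$ by
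replacing $g$ with $g_s$. In this subsection $\rho$ is any even state and
$\rho_s=\rho\circ\tau^s\circ\tau_0^{-s}$, so that
\begin{equation}\label{eq:ip}
\partial_s\rho_s(X)=\rho_s(\ii[V_s,X]).
\end{equation}
Constants $C$ depend only on $\dim\fh_\sS$, $m$ and $\|v\|$. The following lemma is
a fermionic version of the bounds on entangling rates in~\cite{CLV04,Bra07}.

\begin{lemma}\label{lem:sie}
Let $B\subset r+\ZZ$ be finite and let $t'\le t$.
\ben
\item If $\fk=\fk(B)$ or $\fk=\fk_j(B)$, then
$|S_{\rho_t}(\fk)-S_{\rho_{t'}}(\fk)|\le C\int_{t'}^t\|P_Bg_s\|\,\dd s$.
\item If $\fk=\fk(B)$, then also
$|S_{\rho_t}(\fk)-S_{\rho_{t'}}(\fk)|\le C+C\int_{t'}^t\|(1-P_B)g_s\|\,\dd s$.
\een
\end{lemma}

\begin{proof}
Let $\fl$ be a finite dimensional subspace, and let $\varrho$ be the density
matrix of $\rho_s$ on $\cO_\fl$. It is an even element. We may assume that
$\varrho$ is invertible for all $s$, by mixing $\rho$ with a small multiple of the
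tracial state and removing it at the end. Then
\[
\partial_sS_{\rho_s}(\fl)=-\rho_s(\ii[V_s,\log\varrho]).
\]
Terms of $V_s$ that lie in $\cO_\fl$ or in $\cO_{\fl^\perp}$ do not contribute. We
claim that, for $x\in\cO_\fl$ and odd $y\in\cO_{\fl^\perp}$,
\begin{equation}\label{eq:cross}
|\rho_s([xy,\log\varrho])|\le4\|x\|\|y\| .
\end{equation}
It suffices to obtain the constant $2$ for self-adjoint $y$. With $\Pi$ the parity
operator of $\cO_\fl$, write $xy=x'y'$, where $x'=x\Pi$ and $y'=\Pi y$. The element
$y'$ is self-adjoint and commutes with $\cO_\fl$. The functional
$X\mapsto\rho_s(Xy')$ on $\cO_\fl$ therefore lies between $\pm\|y\|\rho_s$, and its
density is $\varrho^{1/2}z\varrho^{1/2}$ with $\|z\|\le\|y\|$. Let $p_a$ be the
eigenvalues of $\varrho$. In an eigenbasis, the left-hand side of \eqref{eq:cross}
is at most
\[
\sum_{a,b}\sqrt{p_ap_b}\,\Big|\log\frac{p_a}{p_b}\Big|\,|z_{ab}||x'_{ba}|
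\le\sum_{a,b}(p_a+p_b)|z_{ab}||x'_{ba}|\le2\|z\|\|x'\|,
\]
which proves the claim.

For (1) take $\fl=\fk$. The only terms that contribute are of the form
$a_\alpha^\ast(P_Bg_s)d_\alpha$ and their adjoints. For (2) take
$\fl=\fh_\sS\oplus\fk$. The contributing terms are now
$a_\alpha^\ast((1-P_B)g_s)d_\alpha$ and their adjoints, and \eqref{eq:AL} removes
the sample at times $t$ and $t'$.
\end{proof}

The Fourier transform of $(4-E^2)^{1/4}$ is a multiple of
$|s|^{-3/4}J_{3/4}(2|s|)$, with $J_{3/4}$ the Bessel function. Hence
$|\langle e_x,g_s\rangle|\le C(1+|s-x\theta|)^{-5/4}$. To the block $B=B_{x,\ell}$
we associate the time interval $T_B=[x\theta,(x+\ell)\theta]$. Then
\begin{equation}\label{eq:tails}
\int_{T_B}\|(1-P_B)g_s\|\,\dd s+\int_{\RR\setminus T_B}\|P_Bg_s\|\,\dd s\le C\ell^{1/4}.
\end{equation}
Indeed, at distance $u$ from the endpoints of $T_B$ both integrands are at most
$C(1+u)^{-3/4}$. The second one is also at most $C\ell^{1/2}u^{-5/4}$, which we use
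for $u\ge\ell$. Applying Lemma~\ref{lem:sie}(2) during $T_B$, and
Lemma~\ref{lem:sie}(1) before and after, we obtain:

\begin{proposition}\label{prop:cons}
For every block $B$ of length $\ell$ and all $t,t'\in\RR$,
\[
\big|S_{\rho_t}(\fk(B))-S_{\rho_{t'}}(\fk(B))\big|\le C\ell^{1/4}.
\]
\end{proposition}

\subsection{Mutual information and the one-body density}

The next bound does not depend on the dimension, and does not require the state
to be quasi-free.

\begin{proposition}\label{prop:cliff}
Let $\rho$ be a gauge-invariant state with one-body density $n$. Let $\fk,\fk'$ be
orthogonal finite dimensional subspaces, with projections $P,P'$. Then
\[
I_\rho(\fk:\fk')\ge2\|PnP'\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $b_1,\ldots,b_q$ be odd, anticommuting, self-adjoint unitaries, and let
$t_1,\ldots,t_q\ge0$. For $K\subset\{1,\ldots,q\}$, let $b_K$ and $t_K$ be the
ordered products over $K$. We start from the inequality
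\begin{equation}\label{eq:LB}
\sum_Kt_K|\rho(b_K)|^2\le\prod_k(1+t_k^2)^{1/2}.
\end{equation}
For equal $t_k$ it is due to Leone and Bittel~\cite[Appendix~S.2]{LB26}, and their
proof applies. The $b_k\otimes b_k$ are commuting self-adjoint unitaries, so the
norm of $\prod_k(1+\ii t_k\,b_k\otimes b_k)$ is the right-hand side of
\eqref{eq:LB}. The expectation of this operator in two copies of $\rho$ is
$\sum_K\ii^{|K|}t_K\rho(b_K)^2$. Odd $|K|$ do not contribute, and
$b_K^\ast=\ii^{|K|}b_K$ for even $|K|$. This proves \eqref{eq:LB}.

Choose orthonormal families $x_i\in\fk$ and $y_i\in\fk'$ such that the numbers
$\sigma_i=\langle x_i,ny_i\rangle$ are the singular values of $PnP'$. Put
$b(x)=a(x)+a^\ast(x)$, and list the pairs $(b(x_i),b(\ii y_i))$ and
$(b(\ii x_i),b(-y_i))$ as $(b_k,b_k')$. The operators $Z_k=\ii b_kb_k'$ are
commuting self-adjoint unitaries. For $x\perp y$ we have
$\rho(\ii b(x)b(y))=2\Im\langle x,ny\rangle$. Hence the numbers $z_k=\rho(Z_k)$ are
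the $2\sigma_i$, each taken twice.

Let $\rho_0$ be the product of the two marginals of $\rho$. Let
$Z=\sum_k\lambda_kZ_k$ with $\lambda_k\ge0$, and let $t_k=\tanh\lambda_k$. By the
Cauchy--Schwarz inequality and \eqref{eq:LB},
\[
\rho_0(\e^Z)\le\Big(\prod_k\cosh\lambda_k\Big)\sum_Kt_K|\rho(b_K)||\rho(b'_K)|
\le\prod_k(\cosh2\lambda_k)^{1/2}\le\exp\sum_k\lambda_k^2 .
\]
Restricting the relative entropy to the abelian algebra generated by the $Z_k$
gives $I_\rho(\fk:\fk')\ge\rho(Z)-\log\rho_0(\e^Z)$. The choice $\lambda_k=z_k/2$
yields the lower bound $\frac14\sum_kz_k^2=2\sum_i\sigma_i^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:proof1}

\subsection{Existence of the rate}

Mean entropy is only upper semicontinuous under local convergence of states, so
local convergence to $\nu$ does not suffice. We control the possible loss in each
lead by the loss for all leads together, which is small by
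Proposition~\ref{prop:cons}.

Let $\rho_t=\omega\circ\tau^t\circ\tau_0^{-t}$, and abbreviate
\[
S_t(B)=S_{\rho_t}(\fk(B)),\qquad S_{t,j}(B)=S_{\rho_t}(\fk_j(B)),\qquad
I_t(B)=\sum_jS_{t,j}(B)-S_t(B).
\]
We define $S_\nu(B)$ and $I_\nu(B)$ in the same way. Apply
Proposition~\ref{prop:cons} first with $\rho=\omega$. Then apply it with
$\rho=\omega_+$, let $t\to+\infty$ and $t'\to-\infty$, and use
Lemma~\ref{lem:ness}. With $s_0=\sum_js_j(\omega)$, we find a function
$\epsilon(\ell)\to0$ such that
\begin{equation}\label{eq:eps}
|S_t(B)-\ell\theta s_0|\le\ell\epsilon(\ell),\qquad
|S_\nu(B)-\ell\theta s_0|\le\ell\epsilon(\ell),
\end{equation}
for all $t$ and all blocks $B$ of length $\ell$.

Fix $\ell$. For large $t$ set $N=\ell\lfloor t/(\ell\theta)\rfloor$, and for
$r\in[0,\ell[$ set $\Lambda=B_{r,N}$. Below, $o(\cdot)$ refers to $t\to\infty$ at
fixed $\ell$, and is uniform in $r$.

\paragraph{(a) Reduction to $\Lambda$.}
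We show that
\begin{equation}\label{eq:stepa}
I(t)=I_t(\Lambda)+o(t).
\end{equation}
Let $\Lambda_R=(r+\ZZ)\cap[-R,R]$. The group $\tau_0$ preserves each lead and the
sample. By \eqref{eq:AL}, $I(t)$ thus differs from $\sup_RI_t(\Lambda_R)$ by a
bounded amount. Monotonicity gives the lower bound in \eqref{eq:stepa}. For the
upper bound, take $R$ large and let $Y=\Lambda_R\setminus\Lambda$. By subadditivity,
\[
I_t(\Lambda_R)\le I_t(\Lambda)+\Big[\sum_jS_{t,j}(Y)+S_t(\Lambda)-S_t(\Lambda_R)\Big].
\]
Apply Lemma~\ref{lem:sie}(1) to the $S_{t,j}(Y)$, and Lemma~\ref{lem:sie}(2) to the
other two terms. All integrands are at most $\|(1-P_\Lambda)g_s\|\le1$, and
$[0,t]\setminus T_\Lambda$ has measure at most $2\ell\theta$. By \eqref{eq:tails},
the bracket differs from its value at time zero by at most $C(N^{1/4}+\ell)$,
uniformly in $R$. That value is $I_\omega(\fk(\Lambda):\fk(Y))$.

To bound it, double the number of channels and extend $\omega|_{\cO_\sR}$ to the
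quasi-free state with the projection-valued density
\[
Q=\begin{pmatrix}F&\sqrt{F(1-F)}\\ \sqrt{F(1-F)}&1-F\end{pmatrix}.
\]
Monotonicity and \eqref{eq:AL} give
$I_\omega(\fk(\Lambda):\fk(Y))\le2\tr\eta(P_\Lambda QP_\Lambda)$. This does not depend
on $r$ or $R$, and it is $o(N)$ by \eqref{eq:szego}.

\paragraph{(b) Cutting into blocks.}
Write $\Lambda$ as the union of the blocks $B_i=B_{r+i\ell,\ell}$, $0\le i<N/\ell$,
and set
\[
\Delta_j=\sum_iS_{t,j}(B_i)-S_{t,j}(\Lambda),\qquad
\Delta=\sum_iS_t(B_i)-S_t(\Lambda).
\]
These are mutual informations between the blocks, so $0\le\Delta_j\le\Delta$. By
\eqref{eq:eps}, $\Delta\le N(\epsilon(\ell)+\epsilon(N))$. Moreover
$\sum_iI_t(B_i)-I_t(\Lambda)=\sum_j\Delta_j-\Delta$. Insert this in
\eqref{eq:stepa} and average over $r\in[0,\ell[$. We get
\begin{equation}\label{eq:stepb}
\Big|\frac{I(t)}t-\frac1{\ell\theta}\,\frac1N\int_0^NI_t(B_{x,\ell})\,\dd x\Big|
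\le M\epsilon(\ell)+o(1).
\end{equation}

\paragraph{(c) Averaging the block states.}
Let $B=B_{0,\ell}$, and let $\rho_{t,x}$ be the restriction of
$\rho_t\circ\tau_0^{x\theta}$ to $\cO_{\fk(B)}$. Its entropies are those of $\rho_t$
on $B_{x,\ell}$. Set $\bar\rho_t=N^{-1}\int_0^N\rho_{t,x}\,\dd x$. For $s=x\theta$,
\[
\rho_{t,x}(X)=\omega_s\big(\tau^{t-s}\circ\tau_0^{-(t-s)}(X)\big).
\]
The argument of $\omega_s$ tends in norm to $\gamma_+(X)$ as $t-s\to\infty$. Hence
$\bar\rho_{t_k}\to\nu$ on $\cO_{\fk(B)}$. Now consider
\[
\chi=S_{\bar\rho_t}(\fk(B))-\frac1N\int_0^NS_t(B_{x,\ell})\,\dd x,
\]
and the analogous quantities $\chi_j$ for $\fk_j(B)$. They are averages over $x$ of
the relative entropy of $\rho_{t,x}$ with respect to $\bar\rho_t$, on
$\cO_{\fk(B)}$ and on $\cO_{\fk_j(B)}$ respectively. Thus $0\le\chi_j\le\chi$. Along
the sequence $t_k$, \eqref{eq:eps} gives $\limsup\chi\le2\ell\epsilon(\ell)$.
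Combining this with \eqref{eq:stepb},
\[
\limsup_{k\to\infty}\Big|\frac{I(t_k)}{t_k}-\frac{I_\nu(B_{0,\ell})}{\ell\theta}\Big|
\le3M\epsilon(\ell).
\]
We let $\ell\to\infty$ and use \eqref{eq:eps} once more. This gives
\begin{equation}\label{eq:rate}
\lim_{k\to\infty}\frac{I(t_k)}{t_k}=\lim_{\ell\to\infty}\frac{I_\nu(B_{0,\ell})}{\ell\theta}
=\sum_js_j(\nu)-s_0 .
\end{equation}
Finally, by \eqref{eq:AL}, moving $q$ modes from the leads to the sample changes
$I(t)$ by at most $2q\log2$. Part~(1) is proved.

\subsection{The one-body bounds}

Let $B=B_{0,\ell}$. Diagonalize $P_Bn_{jj}P_B$ and use subadditivity over its
eigenmodes. This gives $S_\nu(\fk_j(B))\le\tr\eta(P_Bn_{jj}P_B)$, and the upper bound
in Part~(2) follows from \eqref{eq:szego}. By monotonicity and
Proposition~\ref{prop:cliff},
\[
I_\nu(B)\ge I_\nu\big(\fk_l(B):\fk_{l'}(B)\big)\ge2\|P_Bn_{ll'}P_B\|_2^2 .
\]
Parseval's identity gives
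$\ell^{-1}\|P_Bn_{ll'}P_B\|_2^2\to\frac14\int\|n_{ll'}(E)\|_2^2\,\dd E$. The lower
bound now follows from \eqref{eq:rate}.

\subsection{Comparison with the thermodynamic formula}

Since $\eta''\le-4$ and $\eta'(F_j)=\beta_j(E-\mu_j)$, we have
\[
\tr\eta(n_{jj})-m_j\eta(F_j)\le\beta_j(E-\mu_j)\tr(n_{jj}-F_j)-2\|n_{jj}-F_j\|_2^2 .
\]
Let $W=\sum_j\int\|n_{jj}-F_j\|_2^2\,\dd E$. Part~(2) and
Proposition~\ref{prop:green}(2) give $\EpR(\omega_+)\le\Ep(\omega_+)-W/\pi$. The same
proposition and the Cauchy--Schwarz inequality give
\[
\Ep(\omega_+)^2\le\frac W{4\pi^2}\sum_jm_j\beta_j^2\int(E-\mu_j)^2\dd E
=\frac W{\pi^2}\sum_jm_j\beta_j^2\Big(\mu_j^2+\frac43\Big).
\]
This proves the inequality in Part~(3). Its last assertion follows because
$\EpR(\omega_+)\ge0$.\qed

\section{Proofs of Theorems~\ref{thm:growth} and~\ref{thm:dich}}\label{sec:proof2}

From now on $M=2$. We call a junction \emph{splitting} if it has no scattering
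state for which $n_{12}=0$ almost everywhere.

\subsection{Reduction to the splitting property}

\begin{lemma}\label{lem:open}
A splitting junction satisfies \eqref{eq:lin} for every $\omega_\sS$. The set of
parameters $(H_\sS,v,\beta_j,\mu_j)$ of splitting junctions is open.
\end{lemma}

\begin{proof}
Suppose that $I(t_k)/t_k\to0$. A subsequence of $(t_k)$ defines a NESS, which has
$n_{12}=0$ by Theorem~\ref{thm:rate}(2). By Lemma~\ref{lem:ness}, the junction is
not splitting.

Next, take a convergent sequence of parameters, with scattering states $\phi_k$
for which $n_{12}=0$. Let $\phi$ be a weak$^\ast$ limit point of the $\phi_k$. The
dynamics converge in norm at each time, and the $F_j$ converge almost everywhere.
By \eqref{eq:in}, \eqref{eq:out} and dominated convergence, the asymptotic fields
converge in norm for $f\in\cD$, and hence for all $f$. It follows that $\phi$ is a
scattering state of the limiting junction, with $n_{12}=0$.
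\end{proof}

It remains to prove the splitting property in each case. We shall use the
following uniqueness theorem. It holds because an analytic function on a
half-plane whose boundary value vanishes on an interval is
zero~\cite[Theorem~3.1.15]{Hor90}.

\begin{lemma}\label{lem:half}
If $R\in L^\infty(\RR)$ is supported on a half-line and its Fourier transform
vanishes on an open interval, then $R=0$.
\end{lemma}

\subsection{Interaction on the contact}

Under {\bf(J1)}, the vanishing of $n_{12}$ forbids the contact orbitals to emit a
particle above both Fermi levels. We show that this forces a higher retarded
function to vanish identically, although its short time behavior is given by the
interaction.

For odd $b$, let $\ad_b$ be the graded commutator with $b$. It is $[b,\,\cdot\,]$
on even and $\{b,\,\cdot\,\}$ on odd elements. For $1\le i\le q$ let $f_i\in\cD$,
and let $(b_i,x_i,\kappa_i)$ be one of the two triples
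\begin{equation}\label{eq:triples}
\big(a_{\alpha_i}^\inn(f_i)^\ast,\ d_{\alpha_i}^\ast,\ -\ii\check f_i\big),\qquad
\big(a_{\alpha_i}^\inn(f_i),\ d_{\alpha_i},\ \ii\overline{\check f_i}\,\big).
\end{equation}
We write $x_i(s)=\tau^s(x_i)$. The next lemma adapts the formula of~\cite{GLZ57}.

\begin{lemma}\label{lem:glz}
Let $\phi$ be $\tau$-invariant. There is $R\in L^\infty(\RR^q)$, supported in
$]-\infty,0]^q$ and independent of the $f_i$, such that for all $u\in\RR$
\[
\phi\big(\ad_{b_q}\cdots\ad_{b_1}d_\alpha(u)\big)
=\int_{\RR^q}R(s)\prod_i\kappa_i(u+s_i)\,\dd s .
\]
On the sector $s_q<\cdots<s_1<0$ one has
$R(s)=\phi\big(\ad_{x_q(s_q)}\cdots\ad_{x_1(s_1)}d_\alpha\big)$.
\end{lemma}

\begin{proof}
Let $(b,x,\kappa)$ be a triple as in \eqref{eq:triples}. The graded commutator of a
lead field with $\cO_\sS$ vanishes. By \eqref{eq:in}, for $z\in\tau^u(\cO_\sS)$,
\begin{equation}\label{eq:causal}
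\ad_bz=\int_{-\infty}^u\kappa(s)\ad_{x(s)}z\,\dd s .
\end{equation}
Let $z_i\in\tau^{u_i}(\cO_\sS)$ be odd, with $u_k<\cdots<u_0$, and put
$u_{k+1}=-\infty$. Expand $\ad_b(\ad_{z_k}\cdots\ad_{z_1}z_0)$ by the graded Leibniz
rule, and apply \eqref{eq:causal} to each $\ad_bz_i$. For $u_{i+1}<s<u_i$, the
derivation $\ad_{x(s)}$ acts exactly on $z_0,\ldots,z_i$. Recombining these terms by
the Leibniz rule gives
\[
\ad_b\ad_{z_k}\cdots\ad_{z_1}z_0=\sum_{i=0}^k(-1)^{k-i}\int_{u_{i+1}}^{u_i}\kappa(s)
\ad_{z_k}\cdots\ad_{z_{i+1}}\ad_{x(s)}\ad_{z_i}\cdots\ad_{z_1}z_0\,\dd s .
\]
Each integrand is again a time-ordered nested commutator. The lemma follows by
induction on $q$ and the invariance of $\phi$. The sector $s_q<\cdots<s_1$ arises
from the term $i=k$ at each step.
\end{proof}

Assume {\bf(J1)}, and let $\phi$ be a scattering state with $n_{12}=0$. Let
\[
a^\ast(y_1)\cdots a^\ast(y_p)a(y_1')\cdots a(y_p'),\qquad y_i,y_i'\in\fc,
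\]
be a monomial that occurs in $H_\sS$ with coefficient $U\ne0$. Set $q=2p-1$. Since
$\fc$ lies in the ranges of both $v_1$ and $v_2$, we can make the following choices.
\begin{itemize}
\item For $1\le i\le p$, take the first triple in \eqref{eq:triples}, with
$\alpha_i\in\CC^{m_1}$, $x_i=a^\ast(y_i')$, and $f_i$ supported in $]-2,\mu_1[$.
\item For $p<i\le q$, take the second triple, with $\alpha_i\in\CC^{m_2}$,
$x_i=a(y_{i-p})$, and $f_i$ supported in $]\mu_2,2[$.
\item Take $\alpha$ with $d_\alpha=a(y_p)$, and $f_0\in\cD$ supported in $]\mu_1,2[$.
\end{itemize}
By \eqref{eq:S}, $\phi(b_i^\ast b_i)=0$ for all $i$. On $]\mu_1,2[$ we have
$F_1=F_2=0$, so Proposition~\ref{prop:green}(1) gives $v_1^\ast Lv_2=0$ there. In
particular $\langle y_p,Ly_p\rangle=0$ on this interval, and \eqref{eq:forms} gives
$\phi(D_\alpha(f_0)^\ast D_\alpha(f_0))=0$. By the Cauchy--Schwarz inequality, every
product of the operators $b_i$ and $D_\alpha(f_0)$ has zero expectation. Hence
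\[
\phi\big(\ad_{b_q}\cdots\ad_{b_1}D_\alpha(f_0)\big)=0 .
\]

Write $\kappa_i(s)=\int\psi_i(\xi)\e^{-\ii\xi s}\dd\xi$ and $\psi_0=g\bar f_0$. Let
$\hat R$ be the distribution $\int\e^{-\ii\xi\cdot s}R(s)\,\dd s$. By
Lemma~\ref{lem:glz}, the last identity reads
\[
\big\langle\hat R,\ \psi_0(\xi_1+\cdots+\xi_q)\,\psi_1(\xi_1)\cdots\psi_q(\xi_q)\big\rangle=0 .
\]
Here $\psi_i$ is an arbitrary test function on $]-2,\mu_1[$ for $1\le i\le p$, on
$]-2,-\mu_2[$ for $i>p$, and on $]\mu_1,2[$ for $i=0$. On the product of the
intervals with $i\ge1$, the sum $\xi_1+\cdots+\xi_q$ takes all values between $-2q$
and
\[
p\mu_1-(p-1)\mu_2=\mu_1+(p-1)(\mu_1-\mu_2)>\mu_1 .
\]
It is here that $p\ge2$ and the bias are used. There is thus an open box in this
product on which the sum stays in a compact subset of $]\mu_1,2[$. Taking $\psi_0=1$
on that subset, we see that $\hat R$ annihilates all product test functions
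supported in the box. Apply Lemma~\ref{lem:half} to one variable at a time, with the
other test functions held fixed. Each application removes the support restriction
on one $\psi_i$, and we conclude that $R=0$.

The expression for $R$ on the ordered sector is continuous. Letting all $s_i$ tend
to $-t$, and using the invariance of $\phi$, we get
\[
\phi\big(\ad_{x_q}\cdots\ad_{x_1}\tau^t(d_\alpha)\big)=0,\qquad t\ge0 .
\]
We differentiate at $t=0$. The element $\delta(d_\alpha)$ is the sum of
$\ii[H_\sS,d_\alpha]$ and of a lead annihilation operator, which is killed by
$\ad_{x_1}$. Therefore
\[
\phi\big(\ad_{x_q}\cdots\ad_{x_1}\ad_{d_\alpha}H_\sS\big)=0 .
\]
Each of these $2p$ graded commutators removes one prescribed factor from a normal
ordered monomial. Since $H_\sS$ has degree $2p$, the operator in parentheses is the
scalar $\pm U$. This is a contradiction, so {\bf(J1)} implies splitting.

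\subsection{Asymmetric contacts}

Suppose that $\Ran v_1=\Ran v_2=\fc$, and that $\phi$ is a scattering state with
$n_{12}=0$. In this subsection $G$, $L$ and $A$ denote compressions to $\fc$.
Proposition~\ref{prop:green}(1) gives $L=\ii F_2G-\ii F_1G^\ast$ almost everywhere on
$]-2,2[$. As $L$ is self-adjoint,
\begin{equation}\label{eq:Z}
(F_1-F_2)(G+G^\ast)=0,\qquad L=\tfrac12(F_1+F_2)A .
\end{equation}
We also have $n_{jj}-F_j=w\,v_j^\ast(L-F_jA)v_j$. Proposition~\ref{prop:green}(3) thus
becomes
\[
\int\zeta\,(F_1-F_2)\,w\tr\big((\Gamma_1-\Gamma_2)A\big)\dd E=0
\]
for every affine $\zeta$. We can choose $\zeta$ so that $\zeta(F_1-F_2)>0$ almost
everywhere on $\{F_1\ne F_2\}$. If both $\beta_j$ are finite, take
$\zeta=\beta_2(E-\mu_2)-\beta_1(E-\mu_1)$. Otherwise take $\zeta=\mu_1-E$ if
$\beta_1=\infty$, and $\zeta=E-\mu_2$ if $\beta_2=\infty$.

Under {\bf(J2)} the integrand now has a fixed sign, so it vanishes. Let $x\in\fc$ be
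a unit eigenvector of $\Gamma_1-\Gamma_2$ with non-zero eigenvalue. On the interval
given by {\bf(J0)} we obtain $\langle x,Ax\rangle=0$, and then $\langle x,Gx\rangle=0$
by \eqref{eq:Z}. By Lemma~\ref{lem:half}, $\phi(\{\tau^t(a(x)),a^\ast(x)\})=0$ for
all $t\ge0$. This is false at $t=0$, so {\bf(J2)} implies splitting.

\subsection{Non-interacting samples}\label{ssec:free}

Let $H_\sS=\dd\Gamma(h_\sS)$ and $\Gamma=\Gamma_1+\Gamma_2$. The following
computation is standard, see e.g.~\cite{AJPP07}; we need it for all scattering
states. The dynamics is quasi-free, and $G$ is the compression of the one-particle
resolvent to $\fh_\sS$. Outside a finite subset of $]-2,2[$,
\begin{equation}\label{eq:freeG}
G(E)=\big(E-h_\sS-\tfrac12(E-\ii w)\Gamma\big)^{-1}.
\end{equation}
Since $G-G^\ast=-\ii wG^\ast\Gamma G$, the scattering matrix
$\cS=1-\ii w\,v^\ast Gv$ is unitary. The transmission matrix is
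$T=\cS_{21}^\ast\cS_{21}$.

We have $\gamma_\pm(a(f))=a(W_\pm f)$ for isometries $W_\pm$. Equations
\eqref{eq:out} and \eqref{eq:forms} give $W_+^\ast W_-=\cS$, and unitarity forces
$W_+=W_-\cS^\ast$. Every scattering state therefore has $n=\cS F\cS^\ast$, and
\begin{equation}\label{eq:freen}
n_{12}=(F_1-F_2)\cS_{11}\cS_{21}^\ast,\qquad
\|n_{12}\|_2^2=(F_1-F_2)^2\tr\big(T(1-T)\big).
\end{equation}
Thus {\bf(J3)} implies splitting. With Lemma~\ref{lem:open}, this completes the proof
of Theorem~\ref{thm:growth}(1).

\subsection{Weak tunneling}

Let $v=\lambda u$, and choose non-zero $x\in\Ran u_1$ and $y\in\Ran u_2$. Let
$(\Psi_a,E_a)$ be the eigenvectors and eigenvalues of $H_\sS$. Lebesgue measure on
the gauge-invariant self-adjoint elements of $\cO_\sS$ is equivalent to a measure
under which the eigenvalues have a joint density, and the eigenbases of the
particle number sectors are independent and Haar distributed. Almost every
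$H_\sS$ therefore has the following two properties.
\begin{itemize}
\item The differences $E_a-E_b$, $a\ne b$, are non-zero and pairwise distinct.
\item $\langle\Psi_a,a(x)\Psi_b\rangle$ and $\langle\Psi_a,a(y)\Psi_b\rangle$ are
non-zero whenever $\Psi_b$ has one more particle than $\Psi_a$.
\end{itemize}

Fix such an $H_\sS$. Suppose that there are non-zero $\lambda_k\to0$ and scattering
states $\phi_k$ with $n_{12}=0$. By {\bf(J0)}, there is an open interval
$J\subset\,]-2,2[$ that contains no difference $E_a-E_b$, and on which $F_1,F_2$ are
smooth and distinct. By Proposition~\ref{prop:green}(1), the Green functions of
$\phi_k$ satisfy
\[
\big\langle x,(L_k-\ii F_2G_k+\ii F_1G_k^\ast)y\big\rangle=0\quad\text{on }J .
\]
Along a subsequence, $\phi_k$ converges to a state $\phi$ that is invariant under the
decoupled dynamics. Its restriction to $\cO_\sS$ has the form
$\sum_ap_a|\Psi_a\rangle\langle\Psi_a|$. By dominated convergence, $G_k$ and $L_k$
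converge as distributions to the Green functions $G$ and $L$ of the isolated sample
in this state. On $J$ we have $L=0$ and $G=G^\ast$. Hence, on $J$,
\[
0=\langle x,G(E)y\rangle=\sum_{a,b}(p_a+p_b)
\frac{\langle\Psi_a,a(x)\Psi_b\rangle\,\overline{\langle\Psi_a,a(y)\Psi_b\rangle}}
{E+E_a-E_b}.
\]
The poles are distinct, so every residue vanishes. Each sector is adjacent to
another one, and so $p_a=0$ for all $a$, which is absurd. The junction is thus
splitting for small $\lambda\ne0$, and Theorem~\ref{thm:growth}(2) follows.\qed

\subsection{The dichotomy}

Under the hypotheses of Theorem~\ref{thm:dich} we have $\fc=\fh_\sS$. If the junction
is splitting, then $ct\le\cE(t)\le Ct$ for large $t$, by Lemma~\ref{lem:open},
Theorem~\ref{thm:rate}(2) and \eqref{eq:EI}.

Suppose that it is not splitting. Then {\bf(J1)} fails, so
$H_\sS=\dd\Gamma(h_\sS)$ up to a constant. By \eqref{eq:Z}, $G+G^\ast=0$ on
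$]\mu_2,\mu_1[$. The Hermitian part of $G^{-1}$ then vanishes there too, and
\eqref{eq:freeG} gives $E-h_\sS-\frac12E\Gamma=0$ on this interval. Hence $h_\sS=0$,
$\Gamma=2$ and $\cS=1-v^\ast v$. By \eqref{eq:freen},
\[
0=\cS_{11}\cS_{21}^\ast=-v_1^\ast(1-\Gamma_1)v_2 ,
\]
and therefore $\Gamma_1=\Gamma_2=1$.

Conversely, let $H_\sS$ be scalar and $\Gamma_1=\Gamma_2=1$. Then $\cS=1-v^\ast v$. On
$]\mu_2,\mu_1[$ we get $n_{11}=1-v_1^\ast v_1$ and $n_{22}=v_2^\ast v_2$, which are
projections, and $n=F$ elsewhere. By Theorem~\ref{thm:rate}(2), $\EpR(\omega_+)=0$
for every NESS. Hence $I(t)=o(t)$, and $\cE(t)=o(t)$ by \eqref{eq:EI}.\qed

\end{document}
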